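\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\la}{\lambda}

\title{Flat partitions, regular partitions, and a direct bijection for
Bressoud's identities with even residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Gordon and Bressoud extend the Rogers--Ramanujan identities to
all moduli. The known bijective proofs of these theorems rely on the involution
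principle. In this paper, we construct a direct bijection for Bressoud's
identities, for every even modulus and every even residue. It uses no signs and
no cancellation, and takes $O(n^2)$ operations on a partition of $n$. The main
step halves the modulus and splits off a partition into distinct parts, which
supplies exactly the extra factor needed to form a cylindric partition. This
solves, for these identities, a problem on flat partitions raised by Konan. We
also show that no such bijection can be local in the way that Glaisher's is. Odd
moduli and odd residues are not covered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
We describe a partition by its sequence of multiplicities $f=(f_1,f_2,\ldots)$,
where $f_j$ counts the parts equal to $j$. Its size is $|f|=\sum_j jf_j$ and its
length is $\ell(f)=\sum_j f_j$. We write $(x;q)_\infty=\prod_{j\geq0}(1-xq^j)$,
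and $\chi(S)$ is $1$ or $0$ according to whether the statement $S$ is true or
false.

By Euler's theorem, partitions into distinct parts and partitions into odd parts
have the same generating function. Glaisher proved this by cutting each part
$2^ij$, with $j$ odd, into $2^i$ copies of $j$. More generally, a partition is
\emph{$m$-regular} if none of its parts is divisible by $m$, and \emph{$m$-flat}
if its smallest part and all its consecutive differences are less than $m$. Keith
and Xiong \cite{KX} gave a bijection between these two families which preserves
the number of parts in each non-zero class modulo $m$.

The Rogers--Ramanujan identities and their extensions have proved much harder to
explain in this way.

\begin{deff}\label{def:GR}
Let $t\geq3$ and $1\leq a<t/2$, and set $K=\lfloor t/2\rfloor-1$. We denote by
$\R_{t,a}$ the set of partitions with no part congruent to $0$, $a$ or $-a$
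modulo $t$. We denote by $\G_{t,a}$ the set of partitions $f$ such that
\[f_1\leq a-1\qquad\text{and}\qquad f_j+f_{j+1}\leq K\quad\text{for all }j\geq1,\]
with the following additional condition when $t$ is even:
\[f_j+f_{j+1}=K\quad\Longrightarrow\quad jf_j+(j+1)f_{j+1}\equiv a-1 \pmod 2 .\]
We call $t$ the \emph{modulus} and $a$ the \emph{residue}.
\end{deff}

\begin{theo}[Gordon \cite{Gor} for odd $t$, Bressoud \cite{Bre} for even $t$]
\label{theo:GB}
For every $n$, the sets $\G_{t,a}$ and $\R_{t,a}$ contain the same number of
partitions of $n$.
\end{theo}

The modulus $5$ gives the Rogers--Ramanujan identities. Garsia and Milne
\cite{GM} obtained a bijection in that case by means of their involution
principle, and Bressoud and Zeilberger \cite{BZ} extended the method to other
moduli. These bijections travel back and forth through large signed sets, and no
polynomial bound on the number of steps is known. The search for a direct
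bijection is discussed in Pak's survey \cite{Pak}.

A different approach comes from cylindric partitions \cite{GK}. Borodin
\cite{Bor} found their generating function as a product, and Langer \cite{Lan}
proved his formula bijectively. Foda and Welsh \cite{FW} related cylindric
partitions with two rows to the sum sides of the identities of Gordon and
Bressoud. Corteel \cite{Cor} used cylindric partitions and the
Robinson--Schensted--Knuth correspondence to give a combinatorial proof of the
Rogers--Ramanujan identities multiplied by $1/(q;q)_\infty$. This extra factor is
inherent in the approach. It stands for an auxiliary partition which the
bijection modifies, so that one does not obtain a map from $\G_{t,a}$ to
$\R_{t,a}$.

At the end of \cite{Kon}, Konan observed that both sides of
Theorem~\ref{theo:GB} can be written as families of flat partitions, and proposed
to look for a bijection between these families.

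\subsection{Statement of Results}

Our main result is a direct bijection whenever the modulus and the residue are
both even. By \emph{direct}, we mean a composition of explicit bijections between
sets, with no signed sets, no iteration to cancel a common factor, and no ranking
of partitions.

\begin{theo}\label{theo:main}
Let $t\geq3$ and $1\leq a<t/2$. The map
\[\Phi:\G_{2t,2a}\longrightarrow\R_{2t,2a}\]
defined in Section~\ref{sect:main} is a size-preserving bijection. For fixed $t$,
both $\Phi$ and $\Phi^{-1}$ are computed in $O(n^2)$ arithmetic operations on a
partition of $n$.
\end{theo}

The proof does not use Theorem~\ref{theo:GB}. To our knowledge, this is the first
direct bijection for an infinite family of cases of that theorem.

\begin{ex}
Take the modulus $10$, the residue $4$ and $n=6$. The partitions in $\G_{10,4}$
are
\[(6),\ (5,1),\ (4,2),\ (4,1,1),\ (3,3),\ (3,2,1),\ (3,1,1,1),\ (2,2,2),\]
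and those in $\R_{10,4}$ are
\[(5,1),\ (3,3),\ (3,2,1),\ (3,1,1,1),\ (2,2,2),\ (2,2,1,1),\ (2,1,1,1,1),\
(1,1,1,1,1,1).\]
\end{ex}

By conjugating on one side and applying the bijection of Keith and Xiong on the
other, we obtain the correspondence asked for in \cite{Kon} for these identities.

\begin{cor}\label{cor:flat}
Let $t\geq3$ and $1\leq a<t/2$. There is a direct size-preserving bijection
between the following two sets:
\begin{enumerate}
\item the $t$-flat partitions $(\la_1,\la_2,\ldots)$, padded with zeros, such
that $\la_1-\la_2<2a$ and $\la_j-\la_{j+2}\leq t-1$ for all $j$, and such that
$j(\la_j-\la_{j+1})+(j+1)(\la_{j+1}-\la_{j+2})$ is odd whenever
$\la_j-\la_{j+2}=t-1$;
\item the $2t$-flat partitions with no part congruent to $\pm2a$ modulo $2t$.
\end{enumerate}
\end{cor}

In Glaisher's bijection, the number of ones in the image depends only on the
number of ones in the original partition. The map $\Phi$ has no property of this
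kind, and this cannot be avoided.

\begin{prop}\label{prop:nonlocal}
Let $2\leq a<t/2$. Let $e=2$, or let $e=1$ and $t$ be odd. Let
$\Psi:\R_{et,ea}\to\G_{et,ea}$ be any size-preserving bijection. Then there is no
integer $L$ such that the parts of $\mu$ of size at most $L$ determine whether
$\Psi(\mu)$ has fewer than $e$ ones.
\end{prop}

The idea behind $\Phi$ is that the auxiliary partition of the cylindric approach
does not have to be supplied from outside. We show that a partition in
$\G_{2t,2a}$ splits into a doubled partition of $\G_{t,a}$ and an arbitrary
partition into distinct parts. By Jacobi's triple product, the latter consists of
an integer and a doubled arbitrary partition. This partition can be lent to the
cylindric bijection. It comes back modified, and Glaisher's bijection then turns
the leftover data into odd parts, all of which are allowed in $\R_{2t,2a}$.

The splitting and its use to absorb the extra factor are the new ingredients. The
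two bijections involving cylindric partitions are known in substance, and we
prove them here in the form that we need.

Section~\ref{sect:setup} introduces the objects and states three intermediate
bijections. In Section~\ref{sect:main}, we deduce Theorem~\ref{theo:main} from
them. They are constructed in Sections~\ref{sect:half}, \ref{sect:col} and
\ref{sect:hook}. Proposition~\ref{prop:nonlocal} is proved in
Section~\ref{sect:local}, and Section~\ref{sect:remarks} discusses the cases that
remain open.

\section{The setup}\label{sect:setup}

\subsection{Ordinary partitions}
Let $\Pp$ be the set of all partitions and $\D$ the set of partitions into
distinct parts. For $n\geq0$, let $\Pp_n$ be the set of sequences
$\nu_1\geq\cdots\geq\nu_n\geq0$ of integers. We use the following classical
combinatorial form of Jacobi's triple product.

\begin{lem}\label{lem:jtp}
There is a bijection $\sigma\mapsto(c,\pi)$ from $\D$ to $\Z\times\Pp$ such that
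$|\sigma|=2c^2-c+2|\pi|$.
\end{lem}

\begin{proof}
Start from the set of negative integers. For each part $j\equiv1\pmod 4$ of
$\sigma$, add the element $(j-1)/4$, and for each part $j\equiv 3\pmod4$, remove
the element $-(j+1)/4$. Let $S=\{s_1>s_2>\cdots\}$ be the resulting set, and let
$c$ be the number of additions minus the number of removals. Then
$\rho_i=s_i+i-c$ defines a partition $\rho$, and the set of odd parts of $\sigma$
corresponds bijectively to the pair $(c,\rho)$.

The sum of the odd parts is
\[\sum_{s\in S,\ s\geq0}(4s+1)-\sum_{s\notin S,\ s<0}(4s+1).\]
It equals $2c^2-c$ when $\rho$ is empty, and it increases by $4$ with each box of
$\rho$. Finally, let $\pi$ be the partition in which $j$ has multiplicity
$2m_j+\chi(2j\text{ is a part of }\sigma)$, where $m_j$ is the multiplicity of
$j$ in $\rho$. Then $\pi$ encodes both $\rho$ and the even parts of $\sigma$.
\end{proof}

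\subsection{Colored partitions}
A \emph{colored part} $x_c$ has an integer size $x$ and a color $c$.

\begin{deff}\label{def:col}
Let $t\geq2$ and $1\leq a\leq t-1$. We take the colors $1,\ldots,t-1$ and set
\[x_c\gg y_d\quad\Longleftrightarrow\quad x-y-|c-d|\in2\Z_{\geq0}.\]
For $N\geq0$, let $\C^N_{t,a}$ be the set of sequences
$\gamma=(\gamma_1,\ldots,\gamma_N)$ of colored parts such that
$\gamma_1\gg\cdots\gg\gamma_N\gg0_a$. The size $|\gamma|$ is the sum of the sizes
of the parts. Let $\C_{t,a}$ be the union of the sets $\C^N_{t,a}$, where two
sequences are identified if they differ only by final parts $0_a$.
\end{deff}

In the language of \cite{Kon}, the elements of $\C_{t,a}$ are grounded partitions
with ground $a$. The energy $|c-d|$ is the one which appears in \cite{DHK} for
the crystals of $A_1^{(1)}$. We will see in Section~\ref{sect:hook} that
$\C_{t,a}$ is a set of cylindric partitions with two rows.

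\subsection{Three bijections}
In the following statements, $t\geq3$ and $1\leq a<t/2$.

\begin{prop}[halving]\label{prop:half}
There is a bijection $f\mapsto(\sigma,g)$ from $\G_{2t,2a}$ to
$\D\times\G_{t,a}$ such that $|f|=|\sigma|+2|g|$.
\end{prop}

\begin{prop}\label{prop:col}
There is a bijection $(\pi,g)\mapsto\gamma$ from $\Pp\times\G_{t,a}$ to
$\C_{t,a}$ such that $|\gamma|=|\pi|+|g|$.
\end{prop}

\begin{prop}\label{prop:hook}
There is a bijection $\gamma\mapsto(\pi',\mu)$ from $\C_{t,a}$ to
$\Pp\times\R_{t,a}$ such that $|\gamma|=|\pi'|+|\mu|$.
\end{prop}

\section{The bijection $\Phi$}\label{sect:main}

We assume the three propositions for the moment. For $f\in\G_{2t,2a}$, we define
$\Phi(f)$ in five steps.
\begin{enumerate}
\item Split $f$ into $(\sigma,g)$ by Proposition~\ref{prop:half}.
\item Replace $\sigma$ by $(c,\pi)$ by Lemma~\ref{lem:jtp}.
\item Merge $(\pi,g)$ into $\gamma$ by Proposition~\ref{prop:col}, and split
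$\gamma$ into $(\pi',\mu)$ by Proposition~\ref{prop:hook}.
\item Replace $(c,\pi')$ by $\sigma'\in\D$, using the inverse of the bijection of
Lemma~\ref{lem:jtp}.
\item Turn $\sigma'$ into a partition into odd parts by Glaisher's bijection, and
add to it a part $2j$ for each part $j$ of $\mu$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The first four steps are bijections
\[\G_{2t,2a}\to\D\times\G_{t,a}\to\Z\times\Pp\times\G_{t,a}\to
\Z\times\Pp\times\R_{t,a}\to\D\times\R_{t,a}.\]
No odd number is congruent to $0$ or $\pm2a$ modulo $2t$. An even number $2j$ is
congruent to $0$ or $\pm2a$ modulo $2t$ if and only if $j$ is congruent to $0$ or
$\pm a$ modulo $t$. Hence the last step is a bijection from $\D\times\R_{t,a}$ to
$\R_{2t,2a}$. Moreover,
\[|f|=|\sigma|+2|g|=2c^2-c+2|\gamma|=|\sigma'|+2|\mu|=|\Phi(f)|.\]

Fix $t$ and let $|f|=n$. Lemma~\ref{lem:jtp}, Glaisher's bijection and the maps
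of Sections~\ref{sect:half} and \ref{sect:col} each consist of a bounded number
of passes over sequences of length $O(n)$. The map of Section~\ref{sect:hook}
consists of one change of coordinates and at most $2n$ applications of a rule
which costs $O(n)$ operations. The same holds for the inverse maps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The first set consists of the conjugates of the partitions in $\G_{2t,2a}$, since
conjugation turns multiplicities into consecutive differences. The bijection of
\cite{KX}, with $m=2t$, maps $\R_{2t,2a}$ onto the second set.
\end{proof}

\begin{ex}\label{ex:main}
Let $t=5$ and $a=2$, and start from the partition $(5,4,4,2,1,1)\in\G_{10,4}$.
The first step gives $\sigma=(5,2)$ and the partition $(4,1)\in\G_{5,2}$. The
second gives $c=1$ and $\pi=(1,1,1)$. Examples~\ref{ex:col} and \ref{ex:hook}
below give
\[\gamma=(4_4,1_3,1_3,1_3,1_3),\qquad \pi'=\emptyset,\qquad\mu=(4,1,1,1,1).\]
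Then $\sigma'=(1)$, and the image is $(8,2,2,2,2,1)\in\R_{10,4}$.
\end{ex}

\section{Bijective proof of Proposition~\ref{prop:half}}\label{sect:half}

\subsection{Removing the saturated pairs}
For $0\leq c\leq K$, let $\A_{K,c}$ be the set of partitions $f$ such that
$f_1\leq c$ and $f_j+f_{j+1}\leq K$ for all $j$. A pair $(f_j,f_{j+1})$ is
\emph{saturated} if its sum is $K$. Its \emph{odd entry} is the one whose index
is odd, and this entry has the same parity as $jf_j+(j+1)f_{j+1}$.

The next lemma is a form of Warnaar's particle motion \cite{War}. For its
behaviour under parity conditions, see also \cite{Kur,DJ}.

\begin{lem}\label{lem:block}
Let $K\geq1$ and $0\leq c\leq K$. There is a bijection $f\mapsto(g,n,\nu)$ from
$\A_{K,c}$ to the set of triples with $g\in\A_{K-1,\min(c,K-1)}$, $n\geq0$ and
$\nu\in\Pp_n$, such that $\ell(f)=\ell(g)+Kn$ and
\begin{equation}\label{eq:block}
|f|=|g|+2n\ell(g)+Kn^2+(K-c)n+|\nu|.
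\end{equation}
It has the following properties.
\begin{enumerate}
\item The odd entries of all the saturated pairs of $f$ are congruent to $c$
modulo $2$ if and only if all the $\nu_i$ are even.
\item Suppose that $c$ is even. Then $f_j$ is even for all odd $j$ if and only if
$g_j$ is even for all odd $j$ and all the $\nu_i$ are even.
\end{enumerate}
\end{lem}

\begin{proof}
Read $f_1,f_2,\ldots$ from left to right. If the first two unread entries have
sum $K$, group them into a \emph{block} $(u,K-u)$. Otherwise, call the first
unread entry \emph{single}. Let $g=(g_1,g_2,\ldots)$ be the sequence of single
entries and $n$ the number of blocks. A block $(u,K-u)$ has \emph{type} $(j,u)$
if the next single entry is $g_j$.

Set $b_1=c$, and $b_j=K-1-g_{j-1}$ for $j\geq2$. The first entry of $f$ is at
most $b_1$, the entry which follows the single entry $g_{j-1}$ is at most $b_j$,
and the entry which follows a block $(u,K-u)$ is at most $u$. Therefore:
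\begin{itemize}
\item $g_j\leq b_j$ for all $j$, which means that $g\in\A_{K-1,\min(c,K-1)}$;
\item each block has a type $(j,u)$ with $g_j\leq u\leq b_j$;
\item blocks with the same $j$ appear in non-increasing order of $u$.
\end{itemize}
Conversely, any arrangement of blocks and single entries with these three
properties is an element of $\A_{K,c}$, and reading it from left to right
recovers the arrangement. So $f$ corresponds to $g$ together with an arbitrary
finite multiset of types $(j,u)$ with $g_j\leq u\leq b_j$. We order these types
by increasing $j$ and then by decreasing $u$, and number them $0,1,2,\ldots$. Let
$\nu\in\Pp_n$ list the numbers of the types of the $n$ blocks. This defines the
bijection, and clearly $\ell(f)=\ell(g)+Kn$.

If the $i$th block from the left has type $(j,u)$, it starts at the index
$j+2(i-1)$, and it moves each of $g_j,g_{j+1},\ldots$ two places to the right.
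Hence
\[|f|=|g|+Kn(n-1)+\sum_{\text{blocks}}w(j,u),\qquad\text{where}\quad
w(j,u)=K(j+1)-u+2\sum_{l\geq j}g_l.\]
We have $w(1,c)=2K-c+2\ell(g)$ and $w(j,u-1)=w(j,u)+1$. We also have
$w(j+1,b_{j+1})=w(j,g_j)+1$. So the type with number $v$ satisfies
$w=2K-c+2\ell(g)+v$, and \eqref{eq:block} follows.

A block of type $(j,u)$ starts at an index with the parity of $j$. Its odd entry
is therefore $u$ if $j$ is odd and $K-u$ if $j$ is even. In both cases, this
entry is congruent to $w(j,u)$, and hence to $c+v$, modulo $2$. A saturated pair
which is not a block cannot start with a single entry. It is thus of the form
$(K-u,u)$, where $K-u$ ends a block $(u,K-u)$, and it has the same odd entry as
that block. This proves (1). Since $g_j$ occupies in $f$ an index with the parity
of $j$, we also obtain (2).
\end{proof}

\subsection{The odd parts}
Let $f$ be a partition. Write $f_j=f'_j+\varepsilon_j$ for odd $j$, with $f'_j$
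even and $\varepsilon_j\in\{0,1\}$, and set $f'_j=f_j$ for even $j$.

The partition $f$ belongs to $\G_{2t,2a}$ if and only if $f_1\leq2a-1$ and each
sum $f_j+f_{j+1}$ is at most $t-1$, with equality only when the odd entry is an
odd number. These conditions are equivalent to
\[f'_1\leq2a-2\qquad\text{and}\qquad f'_j+f'_{j+1}\leq t-2\quad\text{for all }j,\]
and they put no restriction on the $\varepsilon_j$. We take as the odd parts of
$\sigma$ the odd integers $j$ such that $\varepsilon_j=1$.

It remains to treat $f'$, which is an arbitrary element of $\A_{t-2,2a-2}$ whose
entries of odd index are even. We must split it into a set of even parts and an
element $g$ of $\G_{t,a}$. Set $K=\lfloor t/2\rfloor-1$.

\subsection{The even parts when $t$ is odd}
Here $t-2=2K+1$. Write $f'_j=2g_j+\eta_j$ with $\eta_j\in\{0,1\}$, so that
$\eta_j=0$ for odd $j$. The conditions on $f'$ are equivalent to $g_1\leq a-1$
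and $g_j+g_{j+1}\leq K$, that is, to $g\in\G_{t,a}$. They put no restriction on
the $\eta_j$ for even $j$. We take as the even parts of $\sigma$ the integers $j$
such that $\eta_j=1$.

\subsection{The even parts when $t$ is even}
Here $t-2=2K$ and $a\leq K$. Apply Lemma~\ref{lem:block} to
$f'\in\A_{2K,2a-2}$, and call the result $(h,n,\nu)$. By part (2) of the lemma,
$h$ is an arbitrary element of $\A_{2K-1,2a-2}$ whose entries of odd index are
even, and $\nu$ is an arbitrary element of $\Pp_n$ with even entries.

As in the previous case, we write $h_j=2h^*_j+\eta_j$. Then $h^*$ is an arbitrary
element of $\A_{K-1,a-1}$, and the $\eta_j\in\{0,1\}$ are arbitrary for even $j$
and vanish for odd $j$. Next, with $\nu_{n+1}=0$, we write
\[\nu_i-\nu_{i+1}=4d_i+2\beta_i,\qquad d_i\geq0,\quad\beta_i\in\{0,1\}\qquad
(1\leq i\leq n).\]
Define $\nu^*\in\Pp_n$ by $\nu^*_i=2(d_i+\cdots+d_n)$. It is an arbitrary element
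of $\Pp_n$ with even entries.

Let $g\in\A_{K,a-1}$ be the partition which corresponds to $(h^*,n,\nu^*)$ in
Lemma~\ref{lem:block}. By part (1) of the lemma, the triples $(h^*,n,\nu^*)$
correspond exactly to the elements $g$ of $\G_{t,a}$. We take as the even parts
of $\sigma$
\[\text{the integers }2i\text{ with }\beta_i=1,\qquad\text{and the integers }
j+2n\text{ with }\eta_j=1.\]
The first ones form an arbitrary subset of $\{2,4,\ldots,2n\}$, and the second
ones an arbitrary finite subset of $\{2n+2,2n+4,\ldots\}$. Since $g$ determines
$n$, the construction is reversible. Finally, two applications of
\eqref{eq:block} give
\begin{align*}
|f'|&=|h|+2n\ell(h)+2Kn^2+2(K-a+1)n+|\nu|\\
&=2\bigl(|h^*|+2n\ell(h^*)+Kn^2+(K-a+1)n+|\nu^*|\bigr)
+\sum_j(j+2n)\eta_j+\sum_i2i\beta_i\\
&=2|g|+\sum_j(j+2n)\eta_j+\sum_i2i\beta_i.
\end{align*}
This completes the proof of Proposition~\ref{prop:half}.\qed

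\begin{ex}
Let $t=6$, $a=2$ and $f=(1,4,0,3,1,0,\ldots)\in\G_{12,4}$, which has size $26$.
The odd parts of $\sigma$ are $1$ and $5$, and $f'=(0,4,0,3,0,\ldots)$. There is
one block, of type $(1,0)$, so that $h=(0,3,0,\ldots)$ and $\nu=(2)$. Hence
$h^*=(0,1,0,\ldots)$, $\eta_2=1$, $\beta_1=1$ and $\nu^*=(0)$. We obtain
$\sigma=(5,4,2,1)$ and $g=(1,1,0,1,0,\ldots)\in\G_{6,2}$, and indeed
$26=12+2\cdot7$.
\end{ex}

\section{Bijective proof of Proposition~\ref{prop:col}}\label{sect:col}

Set $K=\lfloor t/2\rfloor-1$. Let $\N_{t,a}$ be the set of tuples
$(n_1,\nu^1,\ldots,n_K,\nu^K)$ with $n_j\geq0$ and $\nu^j\in\Pp_{n_j}$, where all
the entries of $\nu^K$ are required to be even if $t$ is even. With
$N_j=n_j+\cdots+n_K$, the size of such a tuple is
\begin{equation}\label{eq:N}
\sum_{j=1}^KN_j^2+\sum_{j=a}^KN_j+\sum_{j=1}^K|\nu^j|.
\end{equation}
The generating function of $\N_{t,a}$ is the multiple sum of the Andrews--Gordon
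and Bressoud identities. We compare both $\G_{t,a}$ and $\C_{t,a}$ with this set.

\subsection{The set $\G_{t,a}$}
Apply Lemma~\ref{lem:block} successively with the bounds $K,K-1,\ldots,1$, and
let $(n_j,\nu^j)$ be the data produced with the bound $j$. By part (1) of the
lemma, this is a bijection from $\G_{t,a}$ to $\N_{t,a}$. By \eqref{eq:block},
the size of the original partition is
\[\sum_j\Bigl(jn_j^2+2n_j\sum_{i<j}in_i+\max(j-a+1,0)\,n_j+|\nu^j|\Bigr),\]
which is equal to \eqref{eq:N}.

\subsection{The set $\C_{t,a}$}
The following lemma combines Stanley's decomposition of $P$-partitions
\cite{Sta} with a transformation of Burge \cite{Bur}; compare \cite{FW}.

\begin{lem}\label{lem:peaks}
Let $t\geq4$, $1\leq a\leq t/2$ and $a'=\max(a-1,1)$. There are bijections
$\gamma\mapsto(n,\pi,\gamma')$,
\[\C^N_{t,a}\longrightarrow\bigsqcup_{n=0}^N\Pp_{N-n}\times\C^n_{t-2,a'}
\qquad\text{and}\qquad
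\C_{t,a}\longrightarrow\bigsqcup_{n\geq0}\Pp\times\C^n_{t-2,a'},\]
such that $|\gamma|=|\pi|+|\gamma'|+n^2+\chi(a=1)\,n$.
\end{lem}

\begin{proof}
A \emph{path} is a sequence $(h_x)_{x\geq0}$ of heights in $\{1,\ldots,t-1\}$
with $h_0=a$ and $|h_{x+1}-h_x|=1$. A \emph{peak} is a time $x\geq1$ such that
$h_x\geq3$ and $h_{x-1}=h_{x+1}=h_x-1$.

One can go from the height $d$ at time $y$ to the height $c$ at time $x\geq y$ if
and only if $x_c\gg y_d$. In that case, there is exactly one way to do so with no
peak strictly between $y$ and $x$, namely
\[h_z=\max\bigl(d-(z-y),\ c-(x-z),\ \epsilon_z\bigr),\]
where $\epsilon_z\in\{1,2\}$ has the parity of $d+z-y$. Indeed, this way has no
peak and is the lowest one. For any other way, a highest point among those lying
strictly above the lowest way is a peak. Similarly, from any height at any time,
there is exactly one infinite continuation with no later peak: it goes down and
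then alternates between the heights $1$ and $2$.

Let $\gamma\in\C^N_{t,a}$. By the above, there is a unique path which has the
height $c$ at time $x$ for each part $x_c$ of $\gamma$, and whose peaks all occur
at sizes of parts of $\gamma$. Thus $\gamma$ corresponds to a path together with
a multiset of $N$ times containing every peak of the path. Let
$x_1>\cdots>x_n$ be the peaks. Removing each of them once from the multiset
leaves an arbitrary element $\pi$ of $\Pp_{N-n}$. For $\gamma\in\C_{t,a}$, we
ignore the time $0$ and obtain an arbitrary $\pi\in\Pp$.

The path is determined by its peaks and their heights
$c_1,\ldots,c_n\in\{3,\ldots,t-1\}$. It has the height $c_j-1$ at the times
$x_j\pm1$. So these data come from a path if and only if
\[x_j-x_{j+1}-2-|c_j-c_{j+1}|\in2\Z_{\geq0}\quad(1\leq j<n),\qquad
x_n-1-|c_n-1-a|\in2\Z_{\geq0}.\]
We have $|c_n-1-a|=|c_n-2-a'|+\chi(a=1)$. Hence these conditions say exactly that
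the parts
\[\gamma'_j=\bigl(x_j-2(n-j)-1-\chi(a=1)\bigr)_{c_j-2}\qquad(1\leq j\leq n)\]
form an element $\gamma'$ of $\C^n_{t-2,a'}$. The sizes satisfy
$x_1+\cdots+x_n=|\gamma'|+n^2+\chi(a=1)\,n$.
\end{proof}

Forgetting the colors identifies $\C_{3,1}$ with $\Pp$ and $\C^n_{3,1}$ with
$\Pp_n$. It also identifies $\C^n_{2,1}$ with the set of elements of $\Pp_n$ with
even entries. In particular, the proposition holds for $t=3$, since $\G_{3,1}$
contains only the empty partition.

For $t\geq4$, we apply Lemma~\ref{lem:peaks} $K$ times, starting from
$\C_{t,a}$. This is possible because $a'\leq(t-2)/2$. Let $N_j$ be the number of
peaks found at the $j$th application. The first application produces
$\pi\in\Pp$, and the $(j+1)$th produces $\nu^j\in\Pp_{N_j-N_{j+1}}$. We end in
$\C^{N_K}_{3,1}$ or $\C^{N_K}_{2,1}$, according to the parity of $t$, and this
gives $\nu^K$. The ground color at the $j$th application is $1$ if and only if
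$j\geq a$. We thus obtain a size-preserving bijection from $\C_{t,a}$ to
$\Pp\times\N_{t,a}$, and Proposition~\ref{prop:col} follows.\qed

\begin{ex}\label{ex:col}
Let $t=5$ and $a=2$. The partition $(4,1)$ has the multiplicities
$(1,0,0,1,0,\ldots)$, with blocks of types $(1,1)$ and $(1,0)$. So $n_1=2$ and
$\nu^1=(1,0)$, and $\gamma'=(1_2,0_1)$. The path is $2,3,2,3,4,3,2,1,2,1,\ldots$,
with peaks at the times $4$ and $1$. Adding the times given by $\pi=(1,1,1)$, we
obtain $\gamma=(4_4,1_3,1_3,1_3,1_3)$.
\end{ex}

\section{Bijective proof of Proposition~\ref{prop:hook}}\label{sect:hook}

This is the case of two rows in Borodin's formula \cite{Bor}. We follow the
method of local rules used in \cite{Lan,Cor}.

\subsection{Cylindric partitions}
For two partitions, we write $\alpha\prec\beta$ if
$\beta_1\geq\alpha_1\geq\beta_2\geq\alpha_2\geq\cdots$. Equivalently, each column
of $\beta$ is longer than the corresponding column of $\alpha$ by $0$ or $1$. Set
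$H=\{0,a\}+t\Z$.

\begin{lem}\label{lem:cyl}
The set $\C_{t,a}$ is in bijection with the set of $t$-periodic sequences of
partitions $(\la^z)_{z\in\Z}$ such that $\la^{z-1}\prec\la^z$ for $z\in H$ and
$\la^{z}\prec\la^{z-1}$ for $z\notin H$. Under this bijection,
$|\gamma|=|\la^0|+\cdots+|\la^{t-1}|$.
\end{lem}

\begin{proof}
To a part $x_c$ with $x\equiv c-a\pmod2$, we associate the integers
\[p=(x-c+a)/2,\qquad p'=(x+c+a)/2.\]
This gives all the pairs with $p<p'<p+t$. The relation $\gg$ becomes the
componentwise relation $\geq$, and $0_a$ becomes $(0,a)$. Next, we associate to
$(p,p')$ the function
\[F(z)=\lfloor(z-p)/t\rfloor+\lfloor(z-p')/t\rfloor .\]
This gives all the functions $F:\Z\to\Z$ with $F(z)-F(z-1)\in\{0,1\}$ and
$F(z+t)=F(z)+2$. The inverse map is given by $p=\min\{z:F(z)\geq-1\}$ and
$p'=\min\{z:F(z)\geq0\}$, and both maps reverse the order.

Let $F_j$ be the function associated to $\gamma_j$, and let $F_\infty$ be the one
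associated to $0_a$. We define $\la^z$ to be the partition whose $j$th column has
length $F_\infty(z)-F_j(z)$. Since $F_\infty(z)-F_\infty(z-1)=\chi(z\in H)$, the
conditions $F_j(z)-F_j(z-1)\in\{0,1\}$ are exactly the stated interlacing
conditions. Finally, the sum of $F_\infty(z)-F_j(z)$ over a period is $p+p'-a$,
which is the size of $\gamma_j$.
\end{proof}

\subsection{The local rule}
Fix two partitions $\alpha$ and $\beta$. To a partition $\la$ with
$\alpha\prec\la$ and $\beta\prec\la$, we associate the pair $(m,\kappa)$ given by
\begin{equation}\label{eq:rule}
m=\la_1-\max(\alpha_1,\beta_1),\qquad
\kappa_i=\min(\alpha_i,\beta_i)+\max(\alpha_{i+1},\beta_{i+1})-\la_{i+1}\quad(i\geq1).
\end{equation}
This is a bijection onto the set of pairs with $m\geq0$, $\kappa\prec\alpha$ and
$\kappa\prec\beta$. Indeed, the interlacing conditions say that $\la_{i+1}$ and
$\kappa_i$ both range over the interval from $\max(\alpha_{i+1},\beta_{i+1})$ to
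$\min(\alpha_i,\beta_i)$, and \eqref{eq:rule} reflects this interval. Summing over
$i$, we obtain
\begin{equation}\label{eq:rulesize}
|\la|+|\kappa|=|\alpha|+|\beta|+m.
\end{equation}

\subsection{Moving the steps}
Let $h\geq0$. On the real line, we place a \emph{down step} at each integer
$v\notin H$, and an \emph{up step} at $u+h+\frac12$ for each $u\in H$. A
\emph{state of rank $h$} is a $t$-periodic function $\Lambda$, with values in
$\Pp$ and constant between consecutive steps, which increases for $\prec$ at the
up steps and decreases for $\prec$ at the down steps. Let $U$ be the total
increase of $|\Lambda|$ at the two up steps of a period. The size of the state is
\[\|\Lambda\|=\int_0^t|\Lambda(x)|\,dx+\Bigl(h+\frac12\Bigr)U.\]

A sequence $(\la^z)$ as in Lemma~\ref{lem:cyl} defines the function equal to
$\la^z$ on $[z,z+1)$. Moving its up steps by $\frac12$ to the right gives a state
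of rank $0$ and lowers the integral by $U/2$. So $\C_{t,a}$ is identified with
the set of states of rank $0$, and the size is preserved.

To pass from the rank $h-1$ to the rank $h$, we move each up step across the
interval $(v-\frac12,v+\frac12)$, where $v=u+h$ and $u\in H$. These intervals are
disjoint. Let $\alpha$ be the value just to the left of the up step before the
move, and let $\beta$ be the value just to the left of $v+\frac12$ before the
move. There are two cases.
\begin{itemize}
\item If $v\in H$, the interval contains no down step, and we replace the value
$\beta$ on it by $\alpha$. The integral drops by $|\beta|-|\alpha|$, and the
second term of $\|\Lambda\|$ grows by the same amount.
\item If $v\notin H$, the two halves of the interval carry values $\la$ and
$\beta$, with $\alpha\prec\la$ and $\beta\prec\la$. We replace them by $\alpha$
and $\kappa$, using \eqref{eq:rule}, and we record the integer $m_{u,h}=m$. The
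increase at the up step changes from $d=|\la|-|\alpha|$ to
$d'=|\beta|-|\kappa|$, and $d'=d-m$ by \eqref{eq:rulesize}. The size therefore
drops by
\[\frac{d+d'}2+\Bigl(h-\frac12\Bigr)d-\Bigl(h+\frac12\Bigr)d'=hm.\]
\end{itemize}
By periodicity, it is enough to record $m_{u,h}$ for $u\in\{0,a\}$. We have thus
built a bijection from the states of rank $h-1$ to the states of rank $h$
equipped with one non-negative integer $m_{u,h}$ for each $u\in\{0,a\}$ such that
$u+h\notin H$. Each of these integers contributes $hm_{u,h}$ to the size.

Start from a state of rank $0$ and size $n$. When we reach the rank $n$, we have
$(n+\frac12)U\leq n$, so that $U=0$. The state is then constant, equal to some
partition $\nu$, and its size is $t|\nu|$. Further moves leave it unchanged and
record only zeros. Conversely, given $\nu$ and integers $m_{u,h}$ with
$t|\nu|+\sum hm_{u,h}=n$, we start from the constant state $\nu$ of rank $n$ and
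undo the moves. Hence $\C_{t,a}$ is in bijection with the data
\[\nu\in\Pp,\qquad m_{0,h}\geq0\quad(h\not\equiv0,a \bmod t),\qquad
m_{a,h}\geq0\quad(h\not\equiv0,-a\bmod t),\]
where only finitely many of the integers are non-zero. Each value of a state
occupies an interval of length at least $\frac12$, so all the partitions which
occur have size at most $2n$. This justifies the operation count in
Section~\ref{sect:main}.

Since $a\not\equiv-a\pmod t$, we can regroup these data as follows. The partition
$\pi'$ has the part $t\nu_i$ for each part $\nu_i$ of $\nu$, it has $m_{0,h}$
parts $h$ for $h\not\equiv0,a$, and it has $m_{a,h}$ parts $h$ for $h\equiv a$.
The partition $\mu$ has $m_{a,h}$ parts $h$ for $h\not\equiv0,\pm a$. Then
$(\pi',\mu)$ is an arbitrary element of $\Pp\times\R_{t,a}$, and
$|\pi'|+|\mu|=|\gamma|$. This proves Proposition~\ref{prop:hook}.\qed

\begin{ex}\label{ex:hook}
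For $t=5$, $a=2$ and $\gamma=(4_4,1_3,1_3,1_3,1_3)$, Lemma~\ref{lem:cyl} gives
\[(\la^0,\la^1,\la^2,\la^3,\la^4)=\bigl((1),\emptyset,(5),(1),(1)\bigr).\]
The only non-zero integers recorded are $m_{2,1}=4$ and $m_{2,4}=1$, and the
state of rank $4$ is empty. Hence $\pi'=\emptyset$ and $\mu=(4,1,1,1,1)$.
\end{ex}

\section{Proof of Proposition~\ref{prop:nonlocal}}\label{sect:local}

The partitions in $\G_{et,ea}$ with fewer than $e$ ones form the set
$\G_{et,e}$. Suppose that an integer $L$ as in the statement exists. Then the
generating function of $\G_{et,e}$ is
\[S(q)\prod_{\substack{j>L\\ j\not\equiv0,\pm ea\bmod et}}\frac1{1-q^j},\]
where $S(q)$ is the generating function of some set of partitions into parts of
size at most $L$. In particular, $|S(q)|\leq(1-|q|)^{-L}$ for $|q|<1$. Set
$p=q^e$. By Theorem~\ref{theo:GB}, the quotient
\begin{equation}\label{eq:ratio}
\frac{(p;p^t)_\infty(p^{t-1};p^t)_\infty}{(p^a;p^t)_\infty(p^{t-a};p^t)_\infty}
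\end{equation}
is then $S(q)$ times a polynomial, so it is $O\bigl((1-|q|)^{-L}\bigr)$.

We choose a $t$th root of unity $\xi$ such that $\xi^a$ is strictly closer to $1$
than $\xi$ is. If $\gcd(a,t)>1$, we take $\xi\neq1$ with $\xi^a=1$. Otherwise, we
take $\xi$ with $\xi^a=\exp(2\pi i/t)$, which works because
$a\not\equiv\pm1\pmod t$.

Put $p=\xi\exp(-\varepsilon)$ and let $\varepsilon\to0^+$. For $j\geq1$,
dominated convergence gives
\[\varepsilon\log|(p^j;p^t)_\infty|
=-\operatorname{Re}\sum_{m\geq1}\frac{\varepsilon\,p^{jm}}{m(1-p^{tm})}
\longrightarrow-\frac1t\operatorname{Re}\sum_{m\geq1}\frac{\xi^{jm}}{m^2}.\]
The function $\sum_{m\geq1}\cos(mx)/m^2=\pi^2/6-x(2\pi-x)/4$ is strictly
decreasing on $[0,\pi]$. Hence the absolute value of \eqref{eq:ratio} grows like
$\exp\bigl((C+o(1))/\varepsilon\bigr)$ with $C>0$, which is a contradiction.\qed

\section{Closing remarks}\label{sect:remarks}

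Theorem~\ref{theo:main} does not settle the whole problem raised in \cite{Kon}.
It leaves out Gordon's theorem, and Bressoud's theorem for odd residues. Two
points explain this limitation.

First, although $\G_{t,a}$ is a factor of $\G_{2t,2a}$ for every $t$ and $a$, the
map $\Phi$ does not restrict to it, because $\sigma'$ differs from $\sigma$ in
general. In Example~\ref{ex:main}, the partition $\sigma=(5,2)$ comes back as
$\sigma'=(1)$. In particular, we do not obtain a direct bijection for the
Rogers--Ramanujan identities from the modulus $10$.

Second, the cases that we treat are exactly those in which a factor $\D$ can be
split off. By Theorem~\ref{theo:GB} and Jacobi's triple product, the generating
function of $\G_{t,a}$ divided by that of $\D$ is
\[\frac1{(q^2;q^2)_\infty}\sum_{j\in\Z}(-1)^jq^{tj(j-1)/2+aj}.\]
If $t$ and $a$ are not both even, the smallest odd exponent in this series is $a$
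or $t-a$, and its coefficient is $-1$. So no analogue of
Proposition~\ref{prop:half} exists in the remaining cases. To reach them by the
present method, one would have to find the auxiliary partition elsewhere, or to
remove it from the composition of Propositions~\ref{prop:col} and
\ref{prop:hook}.

\end{document}
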